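# A recursion for the diagonal of $\overline M_{0,n}$ and a short proof of Kaufmann's tensor product theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann's theorem says that the tensor product of two convergent Frobenius potentials converges. We prove it by pushing forward a single Keel relation. This gives a quadratic recursion for the diagonal class of $\overline M_{0,n}$, and the triangle inequality then gives convergence with an explicit radius. We also prove the global form of the theorem, by realizing the tensor product manifold as an open subset of a vector bundle.

## 1. Introduction

Kontsevich and Manin [KM, KMK] defined the tensor product of formal Frobenius manifolds. Kaufmann carried it over to the analytic category in two steps.

**Theorem A** ([K, Theorem 2.2.1]). *The tensor product of two convergent Frobenius potentials is convergent. Hence pointed germs of analytic Frobenius manifolds have a tensor product.*

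**Theorem B** ([K, Theorem 3.4.5]). *Any two analytic Frobenius manifolds with factorizable flat identities have a tensor product diagram, and hence a tensor product manifold. Any two such diagrams are equivalent.*

Odd coordinates are allowed in both theorems. Theorem A assumes no identity, Euler field or semisimplicity. The terms in Theorem B are defined in §6. We prove both theorems in this generality.

**Previous work.** The proof of Theorem A in [K] has four stages:

1. Invertible rank-one theories are treated with the formula of Kaufmann, Manin and Zagier [KMZ], which comes from their study of higher Weil–Petersson volumes.
2. A universal-polynomial argument extends this to all rank-one theories.
3. Even theories of higher rank are compared with rank-one theories.
4. Odd variables are added.

This is the only general proof I know of, and it is the one cited in current work such as [LLYZ]. When identities are present, one can also approach the problem through the analytic reconstruction theorems of Hertling–Manin [HM] and Iritani [I]. These require initial data along a submanifold, and they rest on Cauchy–Kovalevskaya or majorant arguments for matrix systems of differential equations.

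An explicit formula for the diagonal class, obtained by inverting an intersection matrix, is given in [K96]. Theorem B is proved in [K] by gluing local tensor products over a suitable cover.

**What is new.**

- A recursion for the diagonal of $\overline M_{0,n}$ with coefficients $\pm1$ (Lemma 1), and the resulting factorial bound (Lemma 2). I have not found either in the literature.
- A proof of Theorem A (§§3–4) that treats all ranks and parities at once and gives an explicit radius of convergence. It uses no rank-one formula, intersection matrix or existence theorem for differential equations.
- A construction for Theorem B that needs no gluing of spaces. The tensor product of $Z'\times\mathbb C$ and $Z''\times\mathbb C$ is an open subset of $(TZ'\boxtimes TZ'')\times\mathbb C$.

The idea behind Lemma 1 is to split one marked point into two and apply the WDVV relation. It is modelled on the first reconstruction theorem of [KM]. The base-point lemma in §5 is Kaufmann's, and our proof of it is an infinitesimal version of his. No result of [K] is assumed.

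## 2. Definitions and standard facts

### Moduli spaces

For a finite set $S$ with $|S|\ge3$, let $\overline M_S$ be the moduli space of stable $S$-pointed curves of genus zero. We write $Sab$ for $S\sqcup\{a,b\}$, and so on.

A stable tree $\tau$ with tails $S$ defines a closed stratum of $\overline M_S$, with homology class $[\tau]$. These classes span the homology. Let $|v|\ge3$ be the valence of a vertex $v$, tails included. The tree has at most $|S|-3$ edges, and
$$\sum_v(|v|-2)=|S|-2. \tag{1}$$

We use three standard facts [Kn, Ke].

* **Forgetting.** The map $\pi:\overline M_{Sp}\to\overline M_S$ that forgets $p$ is the universal curve. It is flat with reduced fibres, so $\pi^*[\tau]=\sum_v[\tau_v]$. Here $\tau_v$ is $\tau$ with the tail $p$ attached at $v$.
* **Gluing.** The boundary divisor $D(A|B)$ is the isomorphic image of $\overline M_{A\bullet}\times\overline M_{B\bullet}$ under the map $(x,y)\mapsto x\circ y$ that glues the two points labelled $\bullet$. On strata, this map grafts trees.
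* **Keel's relation.** The sum of the boundary divisors separating $a,b$ from $c,d$ is homologous to the sum of those separating $a,c$ from $b,d$. Both sums are fibres of the map to $\overline M_{\{a,b,c,d\}}=\mathbb P^1$.

Let $\Delta_S\in H_*(\overline M_S)\otimes H_*(\overline M_S)$ be the class of the diagonal. We write $\Delta_n$ when $|S|=n$.

### The formal tensor product

A *formal Frobenius manifold* is a finite-dimensional complex superspace $H$ with an even nondegenerate symmetric form $g$ and an even formal solution
$$\Phi(x)=\sum_{n\ge3}\frac1{n!}\,Y_n(x,\dots,x)$$
of the WDVV equations. Potentials are taken modulo terms of degree at most two. We call $\Phi$ *convergent* if the coefficient of each monomial in the odd coordinates is a convergent series in the even ones.

For a stable tree $\tau$, define a multilinear form $Y(\tau)$ by placing $Y_{|v|}$ at each vertex $v$ and contracting with $g^{-1}$ along each edge. By [KM, KMK], the assignment $[\tau]\mapsto Y(\tau)$ extends linearly to homology. This holds with coefficients in any supercommutative $\mathbb Q$-algebra.

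The *tensor product* of $(H',g',\Phi')$ and $(H'',g'',\Phi'')$ is the formal Frobenius manifold $(H'\otimes H'',g'\otimes g'',\Phi)$ defined by
$$Y_n=(Y'\otimes Y'')(\Delta_n), \tag{2}$$
with the usual Koszul signs [KMK, §§0.5–0.6].

## 3. The diagonal

For $|A|\ge2$, define three classes using $\pi:\overline M_{A\bullet p}\to\overline M_{A\bullet}$:
$$L_A=(\pi^*\otimes1)\Delta_{A\bullet},\qquad R_A=(1\otimes\pi^*)\Delta_{A\bullet},\qquad Q_A=(\pi^*\otimes\pi^*)\Delta_{A\bullet}.$$

Since $\pi$ is flat, these are the classes of the preimages of the diagonal. So $L_A$ is the class of the graph $\{(x,\pi x)\}$, and $R_A$ is the class of its transpose. The class $Q_A$ is that of the fibre square of the universal curve. This fibre square is reduced and irreducible, because it is flat over $\overline M_{A\bullet}$ with generic fibre $\mathbb P^1\times\mathbb P^1$.

For $|A|=1$, let $\overline M_{A\bullet}$ be a point, represented by a tree with no vertices. Gluing with it just renames $\bullet$ as the element of $A$. In this case $L_A$ and $R_A$ again denote the classes of the graph of $\pi$ and of its transpose, which are points.

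We extend gluing to products factor by factor:
$$(\alpha\otimes\beta)\circ(\alpha'\otimes\beta')=(\alpha\circ\alpha')\otimes(\beta\circ\beta').$$

**Lemma 1.** *Let $|K|\ge3$, and fix distinct $c,d\in K$. Then*
$$\Delta_{Kp}=\sum_{\substack{A\sqcup B=K\\ c\in A,\ d\in B}}L_A\circ R_B\;-\sum_{\substack{A\sqcup B=K\\ c,d\in B,\ |A|\ge2}}Q_A\circ\Delta_{B\bullet}. \tag{3}$$

*Proof.* Let $\pi_a$ and $\pi_b$ forget $a$ and $b$ respectively. Consider
$$f=(\pi_b,\pi_a):\overline M_{Kab}\longrightarrow\overline M_{Ka}\times\overline M_{Kb}\cong\overline M_{Kp}\times\overline M_{Kp}.$$
We apply $f_*$ to Keel's relation
$$\sum_{c,d\in B}[D(Aab|B)]=\sum_{c\in A,\ d\in B}[D(Aa|Bb)].$$

On $D(Aa|Bb)$ we have $f(x\circ y)=(x\circ\pi y,\ \pi x\circ y)$. So this divisor contributes $L_A\circ R_B$.

For $D(Aab|B)=\overline M_{A\bullet ab}\times\overline M_{B\bullet}$ there are three cases.

- If $A=\varnothing$, then $f$ restricts to the diagonal embedding. The contribution is $\Delta_{Kp}$.
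- If $|A|=1$, then $f$ contracts the first factor $\overline M_{0,4}$. The contribution is $0$.
- If $|A|\ge2$, then $f(x\circ y)=(\pi_bx\circ y,\ \pi_ax\circ y)$. The map $(\pi_b,\pi_a)$ sends $\overline M_{A\bullet ab}$ birationally onto the fibre square of the universal curve over $\overline M_{A\bullet}$. The contribution is $Q_A\circ\Delta_{B\bullet}$. ∎

Give a tree the weight $w(\tau)=\prod_v(|v|-3)!$. For $z\in H_*(\overline M_S)\otimes H_*(\overline M_T)$, put
$$\|z\|=\inf\Big\{\sum|c_{\sigma\tau}|\,w(\sigma)w(\tau)\ :\ z=\sum c_{\sigma\tau}[\sigma]\otimes[\tau]\Big\}.$$

**Lemma 2.** *For all $m\ge0$, we have $\|\Delta_{m+3}\|\le\frac52\,5^m\,m!$.*

*Proof.* Weights multiply under grafting, so $\|z\circ z'\|\le\|z\|\,\|z'\|$. By (1),
$$\sum_vw(\tau_v)=w(\tau)\sum_v(|v|-2)=(|S|-2)\,w(\tau).$$
Hence applying $\pi^*$ to a factor $H_*(\overline M_S)$ multiplies the norm by at most $|S|-2$.

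Put $\delta_m=\|\Delta_{m+3}\|/m!$, so that $\delta_0=1$, and put $\delta_{-1}=1$. Then
$$\|L_A\|,\ \|R_A\|\le i!\,\delta_{i-1}\qquad\text{if }|A|=i+1\ge1,$$
$$\|Q_A\|\le(i-1)^2(i-2)!\,\delta_{i-2}\le i!\,\delta_{i-2}\qquad\text{if }|A|=i\ge2.$$

Take $|K|=m+2$ in (3), with $m\ge1$. In either sum there are $m!/(i!\,j!)$ ways to put $i$ points of $K\setminus\{c,d\}$ in $A$ and the other $j=m-i$ points in $B$. The factorials cancel, and we get
$$\delta_m\le\sum_{i+j=m}\delta_{i-1}\delta_{j-1}+\sum_{\substack{i+j=m\\ i\ge2}}\delta_{i-2}\delta_j=2\delta_{m-1}+2\sum_{i+j=m-2}\delta_i\delta_j,$$
where $i,j\ge0$ in every sum.

The partial sums $s_k=\sum_{m=0}^k5^{-m}\delta_m$ therefore satisfy
$$s_0=1,\qquad s_{k+1}\le1+\tfrac25s_k+\tfrac2{25}s_k^2.$$
If $s_k\le\frac52$, then $s_{k+1}\le1+1+\frac12=\frac52$. So $s_k\le\frac52$ for all $k$. ∎

## 4. Proof of Theorem A

Fix homogeneous bases of $H'$ and $H''$. By Cauchy's estimates there is a constant $C\ge1$ such that, for each of the two factors,
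$$\sum_{a,b}|g^{ab}|\le C,\qquad |Y_n(\partial_{a_1},\dots,\partial_{a_n})|\le C^{\,n-2}(n-3)!\quad(n\ge3). \tag{4}$$

Let $\tau$ have $m+3$ tails. By (1), its vertices contribute at most $C^{m+1}w(\tau)$ to $Y'(\tau)$ or $Y''(\tau)$. The contractions along its edges contribute a factor of at most $C^m$. So both forms are bounded by $C^{2m+1}w(\tau)$ on basis vectors.

By (2) and Lemma 2, the correlators of the tensor product satisfy
$$|Y_{m+3}|\le C^{4m+2}\,\|\Delta_{m+3}\|\le\tfrac52\,C^2\,(5C^4)^m\,m!$$
on vectors of the tensor basis.

Now replace each coefficient of $\Phi$ by its absolute value, and replace the coordinates, even and odd, by positive numbers with sum $r$. The resulting series is at most
$$\tfrac52\,C^2r^3\sum_{m\ge0}(5C^4r)^m.$$
Hence the coefficient of every odd monomial in $\Phi$ converges absolutely on the domain
$$\sum_{x^i\text{ even}}|x^i|<\frac1{5C^4}. \tag{5}$$
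This proves Theorem A. ∎

If the base points of the two factors vary, $C$ can be chosen locally uniformly. So the radius in (5) is locally bounded below.

## 5. Moving the base points

From now on the factors are analytic and have flat identities $e'$ and $e''$. Recall that an even flat field $e$ is an identity exactly when
$$Y_3(e,\cdot,\cdot)=g,\qquad Y_n(e,\dots)=0\quad(n>3). \tag{6}$$
Put
$$e=e'\otimes e'',\qquad\theta(u,v)=u\otimes e''+e'\otimes v.$$
For $x=(u,v)$ near $0$ in $H'\oplus H''$, let $\Phi_x$ be the tensor product of the Taylor series of $\Phi'$ at $u$ and of $\Phi''$ at $v$.

**Lemma 3** (cf. [K, Proposition 3.3.5]). *The vector $e$ is a flat identity for $\Phi_x$. For $x$ near $0$, we have*
$$d^3\Phi_x(\xi)=d^3\Phi_0(\theta x+\xi)$$
*as germs at $\xi=0$.*

*Proof.* Form $Y'(\tau)$ and $Y''(\tau)$ from the derivatives of the potentials at variable points $u$ and $v$. The correlators $T_n=(Y'\otimes Y'')(\Delta_n)$ of $\Phi_x$ are then holomorphic functions of $x$, on a neighbourhood of $0$ independent of $n$.

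For either factor, any flat vector $h$ and any homology class $\alpha$, we have
$$\partial_hY(\alpha)=Y(\pi^*\alpha)(h,\dots).$$
For strata this is Leibniz's rule. We also have
$$Y''(\alpha)(e'',\dots)=Y''(\pi_*\alpha),$$
and likewise for $Y'$. To see this for a stratum, look at the vertex carrying the forgotten tail. If its valence exceeds three, both sides vanish. Otherwise both sides remove that vertex, by (6).

Next, $(\pi^*\otimes1)\Delta_n=(1\otimes\pi_*)\Delta_{n+1}$, because both are the class of the graph of $\pi$. The same holds with the factors exchanged. Combining these identities gives
$$\partial_hT_n=T_{n+1}(\theta h,\dots)\qquad(h\in H'\oplus H'',\ n\ge3). \tag{7}$$

By Theorem A, the functions $x\mapsto d^n\Phi_0(\theta x)$ are holomorphic near $0$. They satisfy the same system (7) and have the same values at $0$. So they have the same Taylor series as the $T_n$, and they equal the $T_n$ on a ball independent of $n$. This proves the stated formula.

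Finally, $T_3(e,\cdot,\cdot)=g'\otimes g''$. By (6) and (7), $T_{n+1}(e,\dots)=\partial_{e'}T_n=0$ for $n\ge3$. So $e$ is a flat identity. ∎

## 6. Proof of Theorem B

For supermanifolds, points and topological notions refer to the underlying manifolds. The formulas below define morphisms in even and odd coordinates alike.

### Definitions

A flat identity is *factorizable* if the manifold is a product $Z\times\mathbb C$ and the identity is $\partial/\partial t$, where $t$ is the coordinate on $\mathbb C$. Let $M'=Z'\times\mathbb C$ and $M''=Z''\times\mathbb C$ be two such Frobenius manifolds. Put
$$Z=Z'\times Z'',\qquad X=M'\times M''=Z\times\mathbb C^2,\qquad P=Z\times\mathbb C.$$
Define $q:X\to P$ by $q(z,t',t'')=(z,t'+t'')$. This is the quotient by the flow of the flat field $e'-e''$, so $P$ inherits a flat affine structure.

The bundle $E=TM'\boxtimes TM''$ on $X$ has a flat connection and a metric, and $\theta:TX\to E$ is a parallel bundle map. By Theorem A, each fibre $E_x$ carries the analytic germ $\Phi_x$.

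A *tensor product diagram* [K, Definition 3.4.2] consists of:

- a Frobenius manifold $N$ with factorizable flat identity;
- an affine embedding $i:P\to N$, giving the affine map $\mu=i\circ q$;
- an isomorphism $\Theta:E\to\mu^*TN$ preserving metrics and flat sections.

These data must satisfy two conditions:

1. For each $x\in X$, the map $\Theta_x$ identifies $\Phi_x$ with the Taylor series of the potential of $N$ at $\mu(x)$.
2. $d\mu=\Theta\circ\theta$.

Two diagrams $(N,i,\Theta)$ and $(N_1,i_1,\Theta_1)$ are *equivalent* if there is a Frobenius isomorphism $\phi$ between open neighbourhoods of $i(P)$ and $i_1(P)$ such that $\phi\circ i=i_1$ and $d\phi\circ\Theta=\Theta_1$.

### Existence

Regard $Z$ as the slice $t'=t''=0$ of $X$. Let $W=TZ'\boxtimes TZ''$. The factorizations give a splitting
$$E|_Z=\theta(TZ)\oplus W\oplus\mathbb Ce, \tag{8}$$
and $\theta$ is injective on $TZ$. We will find $N$ inside $W\times\mathbb C$, where $W$ also denotes the total space of the bundle.

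*Charts.* Fix $z\in Z$. For $y\in Z$ near $z$, use the flat coordinates of $X$ to regard $y-z$ as a vector in $T_zX$ and to identify $E_y$ with $E_z$. Define
$$D_z(y,\xi,t)=\theta(y-z)+\xi+te\in E_z\qquad(\xi\in W_y,\ t\in\mathbb C).$$
By (8), the differential of $D_z$ is invertible at every point $(z,0,t)$. For $y$ near $z$, we have
$$D_z=D_y+\theta(y-z). \tag{9}$$

*The domain.* The radius in (5) is locally bounded below. So we can choose a continuous Hermitian metric on $E|_Z$ such that every $\Phi_z$ converges on the open unit ball of $E_z$. Since $e$ is a flat identity, $d^3\Phi_z$ is constant in the direction $e$. It therefore extends to the convex set
$$\Omega_z=(\text{open unit ball})+\mathbb Ce.$$

Let $N$ be the set of points $(z,\xi,t)\in W\times\mathbb C$ such that $\xi\in\Omega_z$ and $dD_z$ is invertible at $(z,\xi,t)$. By (9), this set is open. It has the form $N_0\times\mathbb C$, and it contains $P$ as the locus $\xi=0$.

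*The Frobenius structure.* Near $(z,\xi,t)\in N$, pull back the Frobenius structure of $\Omega_z$ by $D_z$. For $y$ near $z$, Lemma 3 gives
$$d^3\Phi_y(\eta)=d^3\Phi_z(\theta(y-z)+\eta)$$
for small $\eta$. By analytic continuation, this holds on the whole convex set $\Omega_y\cap(\Omega_z-\theta(y-z))$. Together with (9), it shows that the local structures agree. So $N$ is a Frobenius manifold with flat charts $D_z$ and factorizable flat identity $\partial/\partial t$.

*The diagram.* Let $i:P\to N$ be the inclusion. The flows of $e'$ and $e''$ are translations in flat coordinates, and they preserve the Frobenius structures of the factors. So for $x=(z,t',t'')$ they identify $(E_x,\Phi_x)$ with $(E_z,\Phi_z)$. Using this identification, let $\Theta_x$ be the inverse of $dD_z$ at $\mu(x)$. Condition 1 holds because $d^3\Phi_z$ is constant in the direction $e$.

Near $\{z\}\times\mathbb C^2$, the expression $(y-z)+t'e'+t''e''$ gives flat coordinates on $X$. In these coordinates and the chart $D_z$, the map $\mu$ is the linear map $\theta$, and $\Theta$ is the identity. Hence $i$ and $\mu$ are affine, $\Theta$ preserves metrics and flat sections, and condition 2 holds.

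### Uniqueness

Let $(N_1,i_1,\Theta_1)$ be any tensor product diagram, and let $\exp$ be the exponential map of the flat connection of $N_1$. On a neighbourhood of $P$ in $N$, define
$$\phi(z,\xi,t)=\exp_{i_1(z,t)}\big((\Theta_1)_{(z,t,0)}\,\xi\big).$$
Then $\phi\circ i=i_1$.

Fix $x=(z,t,0)$. Since $\Theta_1$ preserves flat sections, $N_1$ has an $E_z$-valued flat chart at $\mu_1(x)$ in which $\Theta_1$ is the identity near $x$. By condition 2, we can translate this chart so that $\mu_1=\theta$ near $x$. In this chart $\phi$ is exactly $D_z$. By condition 1, $\phi$ is therefore a local Frobenius isomorphism near every point of $P$.

The equality $d\phi\circ\Theta=\Theta_1$ holds near these points $x$. Both sides are parallel, so it holds on all of $X$.

It remains to make $\phi$ injective near $P$. This is the usual last step of the tubular neighbourhood theorem, and we recall it. Choose a Riemannian metric on $N_1$. Since $i_1$ is an embedding, for each $a\in P$ there is a ball $B(i_1a,3r_a)$ carrying a local inverse $s_a$ of $\phi$ that agrees with $i_1^{-1}$ at all points of $i_1(P)$ in that ball.

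Suppose that $B(i_1a,r_a)$ meets $B(i_1b,r_b)$, with $r_b\le r_a$. Then the latter ball lies in $B(i_1a,3r_a)$. The inverses $s_a$ and $s_b$ agree at its centre, so by connectedness they agree on all of it. Thus the $s_a$ patch to an inverse of $\phi$ on $\bigcup_aB(i_1a,r_a)$.

Every diagram is therefore equivalent to the one constructed above. This proves Theorem B. ∎

## 7. Remarks

These remarks are not used in the proofs.

**A check in low degree.** For $|K|=3$, formula (3) is the familiar identity
$$\Delta_4=[\mathbb P^1]\otimes[\mathrm{pt}]+[\mathrm{pt}]\otimes[\mathbb P^1].$$
For $|K|=4$ and rank-one factors with $g=Y_3=1$, it gives
$$Y_5=Y_5'+(2+1+1+2-1)\,Y_4'Y_4''+Y_5''.$$
The coefficient $5$ agrees with [KMZ].

**Lemma 2 has the right order of growth.** For a rank-one theory with $g=Y_3=1$, write the inverse series of $y=d^2\Phi/dx^2$ as $x=\sum b_ky^{k+1}/(k+1)!$. By [KMZ, Theorem 3.4.2], the series $\sum b_k\eta^k$ is multiplicative under tensor product.

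Take $Y_n=(n-3)!$. Then $Y(\tau)=w(\tau)$ and $b_k=(-1)^k$. The tensor square has $x=y\exp(-y)$, so its correlators are $(n-2)^{n-3}$. Hence
$$(m+1)^m\le\|\Delta_{m+3}\|\le\tfrac52\,5^m\,m!.$$
In particular, the base $5$ cannot be replaced by any number below $\exp(1)$.

**Cancellation.** In the arXiv version of [K], the passage to higher rank compares each factor with the rank-one theory whose correlators are $|Y_n(\partial,\dots,\partial)|$, where $\partial=\sum_a\partial_a$. As written, this comparison does not account for cancellation. For example, take $\Phi'=(x_1^3-x_2^3)/6$ and $\Phi''=y^4/24$ with the standard metrics. The comparison series vanishes, but the tensor product does not. Lemma 2 bounds a sum of absolute values, so this difficulty does not arise here.
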